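\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Assumptions}
\newcommand{\ep}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}

\title{Global convergence of a vector-BGK model\\
to the incompressible Navier--Stokes equations\\
via one linear estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bianchini's theorem on the diffusive limit of a
five-velocity vector-BGK model to the incompressible Navier--Stokes equations
on the two-dimensional torus. The solution is compared with an explicit
approximation, and the difference is controlled by one estimate for a linear
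system with constant coefficients. This yields global existence, uniform
bounds, and the convergence of both velocity and pressure. For data in
$H^{s+1}$, $s>1$, the error is $O(\ep)$ in $H^s$, uniformly for $t\ge0$.
\end{abstract}

\section{Introduction}

We are concerned with a kinetic approximation of the Cauchy problem
\begin{equation}\label{NS}
\partial_t u+\nabla\cdot(u\otimes u)+\nabla p=\nu\Delta u,
\qquad \nabla\cdot u=0,\qquad u(0)=u_0,
\end{equation}
on $[0,\infty)\times\T^2$, where $\T^2=(\R/2\pi\mathbb Z)^2$, $\nu>0$, and the
pressure $p$ is normalized to have zero mean. The approximation is the
vector-BGK system
\begin{equation}\label{BGK}
\partial_t f_i^\ep+\frac1\ep D_if_i^\ep
=\frac1{\tau\ep^2}\big(M_i(w^\ep)-f_i^\ep\big),\quad i=1,\dots,5,
\qquad
w^\ep=\sum_{i=1}^5f_i^\ep=(\rho^\ep,\ep\rho^\ep u^\ep),
\end{equation}
in which:
\begin{itemize}
\item the unknowns $f_i^\ep$ and the Maxwellians $M_i$, defined in
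Section~\ref{sec:model}, are $\R^3$-valued;
\item $\rho^\ep$ and $u^\ep$ are the approximate density and velocity;
\item $D_1=-D_3=\lambda\partial_1$, $D_2=-D_4=\lambda\partial_2$ and $D_5=0$;
\item $\lambda,\tau>0$ are fixed, and $\ep\to0$.
\end{itemize}

The model is due to Carfora and Natalini \cite{CN} and fits into Bouchut's
theory of BGK systems with kinetic entropies \cite{Bouchut}. Numerical schemes
based on it are developed in \cite{BJNOP,ABNT}, and other relaxations of
\eqref{NS} are studied in \cite{BNP,HRZ}. Bianchini and Natalini \cite{BN}
proved convergence for short times, with a linear pressure law. Bianchini
\cite[Theorem~3.1]{B} then obtained global bounds, convergence of the density
and velocity on every time interval at a rate $\ep^{1/2-\delta}$, and
weak-$\star$ convergence of the pressure gradient. Her proof starts from the
Sobolev estimates of \cite{BN} for the solution and its time derivative. It
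expands an implicitly defined kinetic entropy, derives a relative entropy
inequality in $L^2$, and concludes by interpolation.

We prove this theorem, in the stronger form of Theorem~\ref{main}, without
these steps. Two observations are enough. First, for the system linearized at
a constant state, a source whose five components sum to zero is one power of
$\ep$ less harmful than a general source (Lemma~\ref{linear}). The nonlinear
part of the Maxwellians is such a source. Second, the fifth velocity is zero,
so the fifth component of an approximate solution can be chosen freely without
changing the flux. We use it to make the components sum exactly to a
prescribed macroscopic state. One explicit corrector then produces a residual
that the linear estimate can absorb (Lemma~\ref{approx}), and no auxiliary
fluid equation has to be solved. Gronwall's inequality finishes the proof.

The tools have well-known origins. Estimating the remainder of a truncated
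expansion goes back to Caflisch \cite{Caflisch} and to De~Masi, Esposito and
Lebowitz \cite{DEL}. Junk and Yong \cite{JY} combined it with a constant
symmetrizer for lattice Boltzmann equations. Zhao, Zhang and Yong \cite{ZZY}
treat multi-dimensional vector-BGK models, to our knowledge along the same
lines. We have not been able to consult their text, and we claim no novelty
for this general scheme. For data with zero mean, our quadratic entropy is
the one given by the symmetrizer of \cite{BN}, which becomes block diagonal
in the kinetic variables. The cross term in Lemma~\ref{linear} is a
compensating function in the sense of Shizuta and Kawashima \cite{SK}, or a
modified entropy as in \cite{DMS}; see \cite{Briant} for hypocoercivity
uniform in $\ep$. Gallagher and Tristani \cite{GT} use the fluid solution to
bound the life span of the kinetic one for large data, in the case of the
Boltzmann equation. A frequency cutoff at $1/\ep$ also appears in \cite{Gu}.

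\subsection{Plan of the paper}
Section~\ref{sec:model} describes the model and contains the two lemmas. The
main theorem is stated and proved in Section~\ref{sec:main}.

\section{The model, its formal limit, and two lemmas}\label{sec:model}

Fix $\bar\rho>0$ and let $e_1,e_2$ be the canonical basis of $\R^2$. For
$w=(\rho,q)\in(0,\infty)\times\R^2$ and $j=1,2$, the fluxes and the
Maxwellians are
\begin{gather}
A_j(w)=\Big(q_j,\ \frac{q_jq}{\rho}
+\frac{\rho^2-\bar\rho^2}{2\bar\rho}\,e_j\Big),\notag\\
M_j(w)=aw+\frac{A_j(w)}{2\lambda},\qquad
M_{j+2}(w)=aw-\frac{A_j(w)}{2\lambda},\qquad
M_5(w)=(1-4a)w.\label{Max}
\end{gather}
Thus $\sum_iM_i(w)=w$. The initial data are those of \cite{B}:
\begin{equation}\label{data}
f_i^\ep(0)=M_i(w_0)-a\tau\ep D_iw_0,\qquad w_0=(\bar\rho,\ep\bar\rho u_0).
\end{equation}

\begin{hypothesis}\label{hyp}
The parameters satisfy
\[
a=\frac{\nu}{2\lambda^2\tau},\qquad 0<a<\frac14,\qquad 2a\lambda>1 .
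\]
\end{hypothesis}

For $i\le4$ the eigenvalues of $M_i'(\bar\rho,0)$ are $a$ and
$a\pm1/(2\lambda)$. The last inequality is therefore the sub-characteristic
condition at the rest state, which is among the assumptions of \cite{B}. No
other lower bound on $\lambda$ is needed.

To first order in $\ep$ one expects $f_i^\ep\approx(1-\tau\ep D_i)M_i(w^\ep)$.
Since $\nu=2a\tau\lambda^2$, formula \eqref{Max} gives
\begin{equation}\label{moment}
\frac1\ep\sum_{i=1}^4D_i(1-\tau\ep D_i)M_i
=\frac1\ep\sum_{j=1}^2\partial_jA_j-\nu\Delta w,
\end{equation}
whatever the functions $w,A_1,A_2$ are. The sum of the equations \eqref{BGK}
is thus formally a viscous isentropic gas at Mach number $\ep$, with limit
\eqref{NS}.

\subsection{Preliminary facts}\label{sec:prelim}

We write $\|\cdot\|_\sigma$ for the norm of $H^\sigma(\T^2)$ and
$|\cdot|_\infty$ for that of $L^\infty(\T^2)$. Throughout, $s>1$ and $u_0$ is
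divergence free with $\bar\rho\|u_0\|_{s+1}\le M_0$. Constants depend only on
$M_0,s,\nu,\lambda,\tau,\bar\rho$, and never on $t$ or $\ep$. We take
$\ep\le\ep_0\le1$, where $\ep_0$ depends on the same quantities and is reduced
finitely many times. Dividing $f^\ep$ by $\bar\rho$ leaves $u^\ep$ unchanged
and gives the same problem with $\bar\rho=1$. We therefore \emph{set
$\bar\rho=1$ in all lemmas and proofs}, and we drop the superscript from
$f^\ep,w^\ep,\rho^\ep$.

We use two classical facts, see \cite[Chapters 13 and 17]{Taylor} and
\cite{Temam}.
\begin{itemize}
\item For $\sigma\ge0$,
$\|\phi\psi\|_\sigma\le C_\sigma(|\phi|_\infty\|\psi\|_\sigma
+\|\phi\|_\sigma|\psi|_\infty)$. For $\sigma>1$, $H^\sigma$ embeds in
$L^\infty$ and is thus an algebra.
\item Problem \eqref{NS} has a unique solution
$u\in C([0,\infty);H^{s+1})\cap L^2_{\rm loc}([0,\infty);H^{s+2})$.
\end{itemize}

We recall why the bounds on $u$ are uniform in time. Let $b$ be the mean of
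$u$, which is constant, and let $v=u-b$. The $L^2$ identity for the vorticity
and Poincar\'e's inequality give $\int_0^\infty\|v\|_2^2\,dt\le C$. The
$H^{s+1}$ energy estimate, to which $b\cdot\nabla v$ does not contribute, reads
\[
\frac{d}{dt}\|v\|_{s+1}^2+\nu\|\nabla v\|_{s+1}^2
\le\frac1\nu\|v\otimes v\|_{s+1}^2\le C\|v\|_2^2\|v\|_{s+1}^2 .
\]
By Gronwall's inequality, $\|u\|_{s+1}\le C$ and
\begin{equation}\label{g}
\int_0^\infty g^2\,dt\le C,\qquad\text{where } g(t):=\|u(t)-b\|_{s+2}.
\end{equation}
The product estimate, the formula
$p=\sum_{j,k}(-\Delta)^{-1}\partial_j\partial_k(u_ju_k)$ and equation
\eqref{NS} now give
\begin{equation}\label{fluid}
\|\phi\|_{s+1}\le C,\qquad
\|\partial_t\phi\|_s+\|\nabla\phi\|_{s+1}\le Cg
\qquad\text{for }\phi=u,\ u\otimes u,\ p .
\end{equation}

For \eqref{BGK} we need local existence only at fixed $\ep$. Let $\mathcal B$
be a small open ball of $H^s$ centered at the constant $(1,0)$. On
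$\mathcal B$ we have $\rho\ge1/2$, and $1/\rho$ is given by its Neumann series.
Hence the maps $M_i:\mathcal B\to H^s$ are smooth, with bounded first and
second derivatives. Transport is an isometry of $H^s$, so Picard iteration
gives a unique maximal solution $f\in C([0,T^\ep);H^s)$ with
$w\in\mathcal B$. If $f$ stays bounded in $H^s$ and $w$ stays in the
concentric ball of half the radius, then $T^\ep=\infty$.

\subsection{An approximate solution}

Let $\chi$ be the projection onto the Fourier modes $|k|\le1/\ep$, so that
\begin{equation}\label{cut}
\ep\|\nabla\chi\phi\|_s\le\|\phi\|_s,\qquad
\|\phi-\chi\phi\|_s\le\ep\|\nabla\phi\|_s .
\end{equation}
Its only purpose is to keep all constants dependent on $\|u_0\|_{s+1}$ alone.
For $j=1,2$, put
\[
\tilde w=\chi\,(1+\ep^2p,\ \ep u),\qquad
\tilde A_j=\chi\,\big(\ep u_j,\ \ep^2(u_ju+pe_j)\big),
\]
and define $\tilde M_1,\dots,\tilde M_4$ by \eqref{Max} with
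$\tilde w,\tilde A_j$ in place of $w,A_j(w)$. The approximate solution is
\begin{equation}\label{ansatz}
\tilde f_i=(1-\tau\ep D_i)\tilde M_i\quad(i\le4),\qquad
\tilde f_5=\tilde w-\sum_{i=1}^4\tilde f_i .
\end{equation}
It is bounded in $H^s$, and its components sum to $\tilde w$. The mean of $w$
is conserved by \eqref{BGK}. Hence $w$ and $\tilde w$ have the same mean at all
times, namely
\[
w_*:=(1,\ep b).
\]
Since $p$ has zero mean, \eqref{fluid} also gives
\begin{equation}\label{close}
\|\tilde w-w_*\|_s\le C\ep\min(1,g).
\end{equation}

\begin{lemma}\label{approx}
The residuals
$R_i:=\partial_t\tilde f_i+\frac1\ep D_i\tilde f_i
-\frac1{\tau\ep^2}\big(M_i(\tilde w)-\tilde f_i\big)$
and the initial errors satisfy
\[
\Big\|\sum_{i=1}^5R_i\Big\|_s\le C\ep^2g,\qquad
\|R_i\|_s\le C\ep g,\qquad
\|f_i(0)-\tilde f_i(0)\|_s\le C\ep^2 .
\]
\end{lemma}

\begin{proof}
The relaxation terms sum to zero and $D_5=0$. Therefore \eqref{moment} and
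\eqref{NS} give
\[
\sum_{i=1}^5R_i
=\partial_t\tilde w+\frac1\ep\sum_{j=1}^2\partial_j\tilde A_j
-\nu\Delta\tilde w
=\ep^2\chi\,(\partial_tp-\nu\Delta p,\ 0),
\]
and the first bound follows from \eqref{fluid}.

Next, we have
\[
A_j(\tilde w)-\tilde A_j
=\ep^2\Big(0,\ \frac{(\chi u_j)(\chi u)}{1+\ep^2\chi p}-\chi(u_ju)
+\frac{\ep^2}2(\chi p)^2e_j\Big).
\]
By \eqref{cut} and \eqref{fluid}, both $(\chi u_j)(\chi u)$ and $\chi(u_ju)$
are within $C\ep\min(1,g)$ of $u_ju$ in $H^s$. The terms containing $p$ change
the bracket by at most $C\ep^2\|p\|_s\le C\ep^2\min(1,g)$. Thus
\begin{equation}\label{defect}
\|\tilde M_i-M_i(\tilde w)\|_s\le C\ep^3\min(1,g),\qquad i\le4 .
\end{equation}
For $i\le4$, inserting \eqref{ansatz} in the definition of $R_i$ gives
\[
R_i=(1-\tau\ep D_i)\partial_t\tilde M_i-\tau D_i^2\tilde M_i
+\frac{\tilde M_i-M_i(\tilde w)}{\tau\ep^2}.
\]
Each of the three terms is at most $C\ep g$ in $H^s$, by \eqref{fluid},
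\eqref{cut} and \eqref{defect}. The bound on $R_5$ follows from the one on the
sum.

Finally, at $t=0$ and for $i\le4$, the four differences
\[
f_i-M_i(w_0),\qquad M_i(w_0)-M_i(\tilde w),\qquad
M_i(\tilde w)-\tilde M_i,\qquad \tilde M_i-\tilde f_i
\]
are $O(\ep^2)$ in $H^s$. The reasons are, in order, \eqref{data}, the bound
$\|w_0-\tilde w(0)\|_s\le C\ep^2$ given by \eqref{cut}, estimate
\eqref{defect}, and $\|\nabla\tilde M_i\|_s\le C\ep$. The case $i=5$ follows
because the five initial errors sum to $w_0-\tilde w(0)$.
\end{proof}

\subsection{A quadratic entropy and its dissipation}

We linearize at the mean state $w_*$. Let $L_i=M_i'(w_*)$, so that
$\sum_iL_i=\Id$. Put $\beta=\ep b$ and, for $(r,q)\in\R\times\R^2$, let
$G(r,q)=(r,q-r\beta)$ and $\sigma_j(r,q)=(q_j,re_j)$. Then
\begin{equation}\label{jac}
A_j'(w_*)(r,q)=\big(q_j,\ re_j+\beta_jq+q_j\beta-r\beta_j\beta\big),
\qquad
GA_j'(w_*)G^{-1}=\sigma_j+\beta_j\Id .
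\end{equation}
The matrix $\sigma_j$ is symmetric, with eigenvalues $0,\pm1$. Hence all the
$L_i$ are self-adjoint for the scalar product $Gy\cdot Gy'$ on $\R^3$. By
Assumptions~\ref{hyp}, their eigenvalues lie in a fixed compact subset of
$(0,\infty)$ for $\ep\le\ep_0$.

For $\R^3$-valued functions let $[\phi,\psi]=(G\phi,G\psi)_{H^s}$. For
five-tuples $z=(z_1,\dots,z_5)$ of such functions, set
\[
\langle z,z'\rangle=\sum_{i=1}^5[L_iz_i,z_i'],\qquad
\|z\|^2=\langle z,z\rangle,\qquad
\Pi z=\sum_{i=1}^5L_iz_i .
\]
The norm $\|\cdot\|$ is equivalent to the $H^s$ norm, uniformly in $\ep$. We
identify an $\R^3$-valued function $W$ with the tuple $(W,\dots,W)$. Then
$\|W\|^2=[W,W]$ and $\langle z,W\rangle=[\Pi z,W]$, so $\Pi$ is the orthogonal
projection onto these tuples.

\begin{lemma}\label{linear}
Let $h\in L^2(0,T;H^s)$, and let $z\in C([0,T];H^s)$ solve
\begin{equation}\label{lin}
\partial_tz_i+\frac1\ep D_iz_i=\frac{W-z_i}{\tau\ep^2}+h_i,\qquad W=\Pi z .
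\end{equation}
If $W$ has zero mean at all times, then for $t\le T$
\[
\|z(t)\|^2+\int_0^t\Big(\|z\|^2+\frac{\|z-W\|^2}{\ep^2}\Big)
\le C\|z(0)\|^2+C\int_0^t\big(\ep\|h\|+\|\Pi h\|\big)^2 .
\]
\end{lemma}

\begin{proof}
The coefficients are constant, so we may truncate the Fourier series, argue
with functions that are smooth in $x$, and pass to the limit. Put
$Y=\|z-W\|/\ep$ and $F=\ep\|h\|+\|\Pi h\|$. The transport term is
skew-adjoint and $z-W$ is orthogonal to $W$. Therefore
\begin{equation}\label{energy}
\frac12\frac{d}{dt}\|z\|^2+\frac{Y^2}\tau
=\langle h,z-W\rangle+[\Pi h,W]\le F\,(Y+\|z\|).
\end{equation}

To recover dissipation on $W$, let $K_j=\partial_j(-\Delta)^{-1}$, taken to be
zero on constants, and
\[
I=[z_1,K_1z_5]+[z_2,K_2z_5],\qquad |I|\le C\|z\|^2 .
\]
By \eqref{lin}, $\|\ep\partial_tz_i+D_iz_i\|_s\le C(Y+F)$. Since
$D_j=\lambda\partial_j$ for $j=1,2$ and $D_5=0$, an integration by parts gives
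\[
\ep\frac{dI}{dt}\le\lambda\sum_{j=1}^2[z_j,\partial_jK_jz_5]+C(Y+F)\|z\| .
\]
The operators $\partial_jK_j$ are bounded on $H^s$, so replacing $z_j$ and
$z_5$ by $W$ in the sum costs at most $C\ep Y\|z\|$. As $W$ has zero mean,
$\sum_j\partial_jK_jW=-W$, and the sum becomes
$-\|W\|^2=-\|z\|^2+\ep^2Y^2$. By Young's inequality,
\begin{equation}\label{cross}
\ep\frac{dI}{dt}+\frac\lambda2\|z\|^2\le C_1(Y^2+F^2).
\end{equation}

Fix $\kappa>0$ so small that $\kappa C_1\le1/(2\tau)$ and
$\kappa|I|\le\|z\|^2/4$. Then $E=\frac12\|z\|^2+\kappa\ep I$ lies between
$\frac14\|z\|^2$ and $\frac34\|z\|^2$. Adding $\kappa$ times \eqref{cross} to
\eqref{energy} and using Young's inequality again, we obtain
\[
\frac{dE}{dt}+\frac{Y^2}{4\tau}+\frac{\kappa\lambda}4\|z\|^2\le CF^2 .
\]
Integration in time proves the lemma.
\end{proof}

\section{Error estimate for the vector-BGK model}\label{sec:main}

We can now state the convergence theorem, for a general $\bar\rho>0$.

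\begin{theorem}\label{main}
Let Assumptions~\ref{hyp} hold, and let $s>1$ and $M_0>0$. There are
$\ep_0,C>0$, depending only on $M_0,s,\nu,\lambda,\tau,\bar\rho$, with the
following property. Let $u_0$ be divergence free with
$\bar\rho\|u_0\|_{s+1}\le M_0$, and let $(u,p)$ solve \eqref{NS}. For
$0<\ep\le\ep_0$, problem \eqref{BGK}, \eqref{data} has a unique global
solution $f^\ep\in C([0,\infty);H^s)$. It satisfies $\rho^\ep\ge\bar\rho/2$ and
\begin{equation}\label{rate}
\sup_{t\ge0}\Big(\frac{\|\rho^\ep(t)-\bar\rho\|_s}{\ep}
+\|u^\ep(t)-u(t)\|_s\Big)\le C\ep .
\end{equation}
The functions $f^\ep,\rho^\ep,u^\ep$ are bounded in $H^s$, uniformly in
$t\ge0$ and $\ep\le\ep_0$. As $\ep\to0$,
\begin{equation}\label{pressure}
\frac{\nabla\big((\rho^\ep)^2-\bar\rho^2\big)}{2\bar\rho^2\ep^2}
\rightharpoonup^\star\nabla p
\qquad\text{in }L^\infty(0,\infty;H^{s-1}).
\end{equation}
\end{theorem}

\begin{remark}
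In \cite[Theorem~3.1]{B} one has $s>3$, the error is measured in $H^{s'}$ with
$0<s'<s$ on an arbitrary interval $[0,T]$, and the bound is
$c\,\ep^{1/2-\delta}$ with $\delta=\delta(s,s')\in(0,1/2)$. The pressure
gradient converges there in $L^\infty_tH^{s-3}_x$. Theorem~\ref{main} contains
these statements, with the same dependence of $\ep_0$ on $M_0$. The
normalizing factor $2\bar\rho^2$ in \eqref{pressure} is omitted from the
statement in the arXiv version of \cite{B}. It is forced by the pressure law,
and it agrees with the formal limit in \cite[Section~2]{B}.
\end{remark}

Theorem~\ref{main} is read off from the following bound, in which again
$\bar\rho=1$.

\begin{theorem}\label{error}
Under the hypotheses of Theorem~\ref{main}, define $z$ and $W=\Pi z$ by
\begin{equation}\label{zdef}
f_i=\tilde f_i+\ep^2L_iz_i,\qquad\text{so that}\qquad w=\tilde w+\ep^2W .
\end{equation}
For $\ep\le\ep_0$ we have $T^\ep=\infty$ and
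\begin{equation}\label{zbound}
\sup_{t\ge0}\|z(t)\|^2+\frac1{\ep^2}\int_0^\infty\|z-W\|^2\,dt\le C .
\end{equation}
\end{theorem}

\begin{proof}
The function $W$ has zero mean because $w$ and $\tilde w$ have the same mean.
Lemma~\ref{approx} gives $\|z(0)\|\le C$. Consider an interval
$[0,T]\subset[0,T^\ep)$ on which $\ep\|z\|\le1$. There, by \eqref{close}, the
functions $w$, $\tilde w$ and $w_*$ are within $C\ep$ of the center of
$\mathcal B$. Subtracting the definition of $R_i$ from \eqref{BGK}, we find
that $z$ solves \eqref{lin} with
\[
L_ih_i=\frac1{\ep^2}\Big(\frac{N_i}\tau-R_i\Big),\qquad
N_i=\int_0^1\big(M_i'(\tilde w+\theta\ep^2W)-M_i'(w_*)\big)W\,d\theta .
\]
Since $\sum_iM_i'=\Id$, we have $\sum_iN_i=0$, and so
$\Pi h=-\ep^{-2}\sum_iR_i$. Since $M_i'$ is Lipschitz on $\mathcal B$,
\eqref{close} gives $\|N_i\|_s\le C(\ep g+\ep^2\|z\|)\|z\|$. Together with
Lemma~\ref{approx}, this yields
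\begin{equation}\label{source}
\|\Pi h\|\le Cg,\qquad
\ep\|h\|\le C\big(g+g\|z\|+\ep\|z\|^2\big).
\end{equation}
By Lemma~\ref{linear} and \eqref{g}, there is $C_2\ge1$, independent of $T$
and $\ep$, such that for $t\le T$
\[
\|z(t)\|^2+\int_0^t\Big(\|z\|^2+\frac{\|z-W\|^2}{\ep^2}\Big)
\le C_2+C_2\int_0^tg^2\|z\|^2+C_2\ep^2\int_0^t\|z\|^4 .
\]
As long as $C_2\ep^2\|z\|^2\le1$, the last term is absorbed by the left-hand
side, and Gronwall's inequality gives
\begin{equation}\label{gron}
\|z(t)\|^2+\frac1{\ep^2}\int_0^t\|z-W\|^2
\le C_2\exp\Big(C_2\int_0^\infty g^2\Big)\le C_3 .
\end{equation}
Choose $\ep_0$ so that $C_2C_3\ep_0^2\le1/2$. The condition
$C_2\ep^2\|z\|^2\le1$ holds at $t=0$, and \eqref{gron} improves it to
$C_2\ep^2\|z\|^2\le1/2$. By continuity, \eqref{gron} holds on all of
$[0,T^\ep)$. Thus $f$ stays bounded in $H^s$ and $w$ stays within $C\ep$ of the
center of $\mathcal B$. Hence $T^\ep=\infty$, and \eqref{zbound} follows.
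\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Global existence and the bound on $f$ were just proved. Write $W=(r,m)$, with
$r$ scalar. By \eqref{zdef},
\begin{equation}\label{macro}
\rho=1+\ep^2(\chi p+r),\qquad \rho u^\ep=\chi u+\ep m .
\end{equation}
Then \eqref{zbound}, \eqref{fluid} and \eqref{cut} give
$\|\rho-1\|_s\le C\ep^2$ and $\|\rho u^\ep-u\|_s\le C\ep$. The Neumann series
gives $\|1/\rho-1\|_s\le C\ep^2$. Estimate \eqref{rate} and the uniform bounds
follow.

For the pressure, apply $\ep\Pi$ to \eqref{lin}. Since
$\sum_iL_iD_i=\sum_jA_j'(w_*)\partial_j$, we obtain
\[
\sum_{j=1}^2A_j'(w_*)\partial_jW
=\ep\Pi h-\ep\partial_tW-\sum_{i=1}^5L_iD_i(z_i-W).
\]
The right-hand side tends to zero in distributions on $(0,\infty)\times\T^2$,
by \eqref{zbound} and \eqref{source}. By \eqref{jac}, the last two components
of the left-hand side equal $\nabla r+O(\ep)$ in $L^\infty_tH^{s-1}_x$. Hence
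$\nabla r\to0$ in distributions. On the other hand, \eqref{macro} gives
\[
\frac{\rho^2-1}{2\ep^2}=p+r+O(\ep)\qquad\text{in }L^\infty(0,\infty;H^s).
\]
The gradient of this function is therefore bounded in
$L^\infty(0,\infty;H^{s-1})$ and tends to $\nabla p$ in distributions. Test
functions are dense in $L^1(0,\infty;H^{1-s})$, so \eqref{pressure} holds.
\end{proof}

\begin{remark}
The order $\ep$ in \eqref{rate} cannot be improved unless $\nabla p\equiv0$.
Indeed, if $\sup_t\|\rho^\ep-\bar\rho\|_s=o(\ep^2)$, then the limit in
\eqref{pressure} is zero.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABNT} D.~Aregba-Driollet, T.~Bellotti, R.~Natalini and T.~Tenna,
\emph{A vectorial lattice Boltzmann scheme for the incompressible
Navier--Stokes equations}, arXiv:2607.24059.

\bibitem{B} R.~Bianchini, \emph{Strong convergence of a vector-BGK model to the
incompressible Navier--Stokes equations via the relative entropy method},
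J. Math. Pures Appl. 132 (2019). Statements are quoted from arXiv:1807.04044.

\bibitem{BN} R.~Bianchini and R.~Natalini, \emph{Convergence of a vector-BGK
approximation for the incompressible Navier--Stokes equations},
Kinet. Relat. Models 12 (2019); arXiv:1705.04026.

\bibitem{Bouchut} F.~Bouchut, \emph{Construction of BGK models with a family of
kinetic entropies for a given system of conservation laws},
J. Stat. Phys. 95 (1999), 113--170.

\bibitem{BJNOP} F.~Bouchut, Y.~Jobic, R.~Natalini, R.~Occelli and V.~Pavan,
\emph{Second-order entropy satisfying BGK-FVS schemes for incompressible
Navier--Stokes equations}, SMAI J. Comput. Math. 4 (2018), 1--56.

\bibitem{BNP} Y.~Brenier, R.~Natalini and M.~Puel, \emph{On a relaxation
approximation of the incompressible Navier--Stokes equations},
Proc. Amer. Math. Soc. 132 (2004), 1021--1028.

\bibitem{Briant} M.~Briant, \emph{From the Boltzmann equation to the
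incompressible Navier--Stokes equations on the torus: a quantitative error
estimate}, J. Differential Equations 259 (2015); arXiv:1207.4379.

\bibitem{Caflisch} R.~E.~Caflisch, \emph{The fluid dynamic limit of the
nonlinear Boltzmann equation}, Comm. Pure Appl. Math. 33 (1980), 651--666.

\bibitem{CN} M.~F.~Carfora and R.~Natalini, \emph{A discrete kinetic
approximation for the incompressible Navier--Stokes equations},
ESAIM Math. Model. Numer. Anal. 42 (2008), 93--112.

\bibitem{DEL} A.~De~Masi, R.~Esposito and J.~L.~Lebowitz, \emph{Incompressible
Navier--Stokes and Euler limits of the Boltzmann equation},
Comm. Pure Appl. Math. 42 (1989), 1189--1214.

\bibitem{DMS} J.~Dolbeault, C.~Mouhot and C.~Schmeiser, \emph{Hypocoercivity
for linear kinetic equations conserving mass},
Trans. Amer. Math. Soc. 367 (2015); arXiv:1005.1495.

\bibitem{GT} I.~Gallagher and I.~Tristani, \emph{On the convergence of smooth
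solutions from Boltzmann to Navier--Stokes},
Ann. H. Lebesgue 3 (2020); arXiv:1903.02214.

\bibitem{Gu} Z.~Gu, X.~Hu, P.~Matharu, B.~Protas, M.~Sasada and T.~Yoneda,
\emph{The incompressible Navier--Stokes limit from the lattice BGK Boltzmann
equation}, arXiv:2407.20804.

\bibitem{HRZ} Q.~Huang, C.~Rohde and R.~Zhang, \emph{Convergence of a
two-parameter hyperbolic relaxation system toward the incompressible
Navier--Stokes equations}, arXiv:2601.19846.

\bibitem{JY} M.~Junk and W.-A.~Yong, \emph{Rigorous Navier--Stokes limit of the
lattice Boltzmann equation}, Asymptot. Anal. 35 (2003), 165--185.

\bibitem{SK} Y.~Shizuta and S.~Kawashima, \emph{Systems of equations of
hyperbolic-parabolic type with applications to the discrete Boltzmann
equation}, Hokkaido Math. J. 14 (1985), 249--275.

\bibitem{Taylor} M.~E.~Taylor, \emph{Partial Differential Equations III:
Nonlinear Equations}, Springer, 1996.

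\bibitem{Temam} R.~Temam, \emph{Navier--Stokes Equations and Nonlinear
Functional Analysis}, 2nd ed., SIAM, 1995.

\bibitem{ZZY} J.~Zhao, Z.~Zhang and W.-A.~Yong, \emph{Approximation of the
multi-dimensional incompressible Navier--Stokes equations by discrete-velocity
vector-BGK models}, J. Math. Anal. Appl. 486 (2020), 123901.

\end{thebibliography}

\end{document}
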